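\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bp}{\mathbb P}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cy}{Calabi--Yau}

\begin{document}

\begin{center}
{\LARGE Determinantal \cy\ threefolds and a short proof

\vspace{0.05in}

of Szendr\H oi's counterexample to Torelli}

\vspace{0.2in}

{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Szendr\H oi showed that the period map is finite of degree at least two on the
deformation families of two resolved weighted hypersurfaces. This paper gives
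a shorter proof. The general threefold in either family is cut out by a
$2\times2$ matrix of linear forms. Transposing the matrix preserves the Hodge
structure, and a dimension count on one K3 fibre shows that it changes the
threefold. Finiteness is derived from the cubic form on second cohomology.
\end{abstract}

\section*{Introduction}

Locally in moduli, a \cy\ threefold is determined by the Hodge structure on
its middle cohomology. The global counterpart of this fact is the

\vspace{0.1in}
\noindent{\bf Torelli Question:} {\it If two \cy\ threefolds in one
deformation family have isomorphic polarized Hodge structures on $H^3$, must
they be isomorphic?}
\vspace{0.1in}

\noindent Voisin~\cite{voisin} gave a positive answer for the general quintic.
Szendr\H oi~\cite{sz} proved that the answer is negative, even generically, for
deformations of the resolutions of $X_8\subset\bp^4[1^2,2^3]$ and
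$X_{12}\subset\bp^4[1^2,2^2,6]$; see also the sequel~\cite{sz2}. His pairs of
threefolds differ by a flop. Pairs which are not even birational were found
later in~\cite{or} and~\cite{bcp}.

The proof in~\cite{sz} starts from the singular hypersurface. It deforms the
exceptional ruled surface of the resolution, flops one-parameter families, and
applies Koll\'ar's theorem on the Hodge structure of a flop. To separate the two
threefolds, it computes the automorphism group of the hypersurface and
specializes isomorphisms to the central fibre. Finiteness is quoted
from~\cite{finite}, and rests on Wilson's theorem on the K\"ahler
cone~\cite{wilson}.

In this paper, I reprove the result (Theorem~\ref{main}) by working with the
general member of the family. Section~2 writes it as $\{Ms=0\}$ for a matrix
$M$, in both cases at once. Its partner is $\{M^\top s=0\}$, and the two Hodge
structures agree by the blow-up formula. Each threefold has a distinguished K3
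fibration, and the main point, Proposition~\ref{noniso}, is that a chosen fibre
of the first does not occur in the second. This comes down to the inequalities
$20>17$ and $27>21$, so no automorphism groups or limits of isomorphisms are
needed. In Section~4, a short computation with the cubic form replaces Wilson's
theorem.

The pairs of threefolds are those of~\cite{sz}, which builds on~\cite{cdfkm}
and~\cite{kmp}. The matrix description is the determinantal splitting
of~\cite{cdls}. The resulting flops are studied in~\cite{bclr}, where
`isomorphic' means deformation equivalent. Proposition~\ref{cone} is the case of
Wilson's theorem checked in~\cite{sz}, and the idea of deforming contracted
curves is also found in~\cite{wilson}. Proposition~\ref{finiteness} is the
argument of~\cite{finite}, run on the Hilbert scheme so that no quasi-projective
quotient has to be constructed. All of these statements are proved below from
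standard general theorems.

\section*{Notation and definitions}

A {\it \cy\ threefold} is here a smooth complex projective threefold $Y$ with
$K_Y\sim0$ and $H^1(\cO_Y)=0$. Then $H^2(\cO_Y)=0$ and
$\operatorname{Pic}(Y)=H^2(Y,\bz)$. Its {\it deformations} are the threefolds
joined to it by chains of smooth families of \cy\ threefolds over connected
bases. {\it General} means outside a proper Zariski closed subset.

I write $H^3(Y)$ for integral cohomology modulo torsion, polarized by the
intersection form $Q_Y$. The period domain is $\cD$, and
$\Gamma=\operatorname{Aut}(H^3(Y),Q_Y)$. As in~\cite{sz} and~\cite{finite}, the
period map is called {\it finite} if all its fibres are finite. Its {\it degree}
is the number of points in a general fibre.

\section{The general framework}

Fix a \cy\ threefold $Y$, and let $\cM$ be the moduli stack of its deformations.
The points of $\cM$ are the deformations of $Y$ modulo isomorphism. As
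$H^1(\cO)=H^2(\cO)=0$, ample line bundles extend uniquely to small deformations.
Hence $\cM$ is algebraic, with smooth charts $T\to\cM$ given by the open subsets
of Hilbert schemes that parametrize its members embedded by complete linear
systems. The Kuranishi space of a \cy\ threefold is smooth~\cite{tian,todorov}.
So these charts are smooth varieties, and $\cM$, being smooth and connected, is
irreducible.

I use two classical facts about periods.

\begin{theorem}[Griffiths]\label{griffiths}\leavevmode
\begin{enumerate}
\item[\rm(i)] The period map from the Kuranishi space of a \cy\ threefold to
$\cD$ is a local embedding~{\rm\cite{gr2}}.
\item[\rm(ii)] Consider a smooth projective family of \cy\ threefolds over a
smooth variety $T$, and a smooth projective compactification $\bar T$ with simple
normal crossing boundary. The period map $T\to\cD/\Gamma$ extends to a proper
holomorphic map on an open subset of $\bar T$~{\rm\cite[9.10--9.11]{gr3}}.
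\end{enumerate}
\end{theorem}

\begin{proposition}\label{finiteness}
If the members of $\cM$ carry ample classes with one and the same Hilbert
polynomial, then the period map $\cM\to\cD/\Gamma$ is finite.
\end{proposition}

\begin{proof}
By Matsusaka's theorem~\cite{matsusaka}, a fixed multiple of these classes is very
ample. So one quasi-projective chart $T$ surjects onto $\cM$. The fibres of the
extension in (ii) are compact analytic subsets of $\bar T$, hence algebraic by
Chow's theorem. Thus each fibre of $T\to\cD/\Gamma$ is algebraic and has finitely
many connected components. Since $\Gamma$-orbits are discrete, (i) shows that the
isomorphism class of the threefold is constant on each component.
\end{proof}

\section{The two families}

\begin{construction}
Let $(w,d,n)$ be $(1,4,4)$ or $(3,6,2)$, and let $R$ be the graded coordinate ring
of $P=\bp^5[1^5,w]$. Take $F\in R_d$ such that $Z=\{F=0\}$ is smooth and lies in
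the smooth locus of $P$. Thus $Z$ is a quartic fourfold, or a double cover of
$\bp^4$ branched along a sextic. It has degree $n$ and canonical bundle
$\cO(-2)$, and $\cO(1)$ generates $H^2(Z,\bz)$. Moreover
$H^0(Z,\cO(b))=(R/F)_b$ and $H^i(Z,\cO(b))=0$ for $0<i<4$ and all $b$.

For a $2\times2$ matrix $M$ with entries in $R_1$, put
\[
Y(M,F)=\{(s,p)\in\bp^1\times Z \mid M(p)\,s=0\}.
\]
Let $B\subset R_1^4\times R_d$ be the open set of such pairs $(M,F)$ for which
$Y(M,F)$ is a smooth threefold. Write $L=\cO(1,0)$ and $H=\cO(0,1)$.
\end{construction}

\begin{lemma}\label{special}
The crepant resolution of a general $X_8\subset\bp^4[1^2,2^3]$ or
$X_{12}\subset\bp^4[1^2,2^2,6]$ is $Y(M_0,F)$ for some $(M_0,F)\in B$ with $M_0$
symmetric.
\end{lemma}

\begin{proof}
The map $(z_1,z_2,z_3)=(x_1^2,x_1x_2,x_2^2)$ on the coordinates of weight one
identifies $\bp^4[1^2,2^2,2w]$ with $\{\det M_0=0\}\subset P$, where
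$M_0=\left(\begin{smallmatrix}z_1&z_2\\z_2&z_3\end{smallmatrix}\right)$. The
hypersurface $X_{2d}$ is cut out by a general $F\in R_d$. The locus
$\{M_0s=0\}\subset\bp^1\times P$ is a $\bp^3[1^3,w]$-bundle over $\bp^1$, so
$Y(M_0,F)$ is smooth by Bertini. Its projection to $X_{2d}$ is the usual resolution
of the curve $\{M_0=0\}$ of $A_1$ singularities.
\end{proof}

\begin{proposition}\label{basic}
For $(M,F)\in B$, the variety $Y=Y(M,F)$ is a \cy\ threefold with the following
properties.
\begin{enumerate}
\item[\rm(i)] $H^2(Y,\bz)=\bz H\oplus\bz L$, with $L^2=0$ and
$(aH+bL)^3=na^2(2a+3b)$.
\item[\rm(ii)] The class $aH+bL$ is ample if and only if $a,b>0$. The linear system
$|L|$ defines the projection to $\bp^1$.
\item[\rm(iii)] The Kodaira--Spencer map of the family over $B$ is surjective at
$(M,F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
$Y$ is the intersection of two ample divisors of class $H+L$ in $\bp^1\times Z$. So
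$K_Y\sim0$ by adjunction, and (i) follows from the Lefschetz hyperplane theorem and
$[Y]=H^2+2HL$.

By the K\"unneth formula, the cohomology of $\cO(a,b)$ on $\bp^1\times Z$ vanishes
in degrees $2$ and $3$, and also in degree $1$ if $a\ge-1$. The Koszul resolution
\[
0\to\cO(a-2,b-2)\to\cO(a-1,b-1)^{2}\to\cO(a,b)\to\cO_Y(a,b)\to0
\]
then shows that for $a\ge0$, we have $H^1(\cO_Y(a,b))=0$ and every section of
$\cO_Y(a,b)$ is the restriction of a polynomial. In particular $Y$ is \cy, and
$|L|$ is as stated.

Both $H$ and $L$ are nef, and $L$ is not ample. The four entries of $M$ have a
common zero $p$ on the fourfold $Z$, and $H$ is trivial on
$\bp^1\times\{p\}\subset Y$. This proves (ii).

The Kodaira--Spencer map is the composite
$R_1^4\oplus R_d\to H^0(N)\to H^1(\Theta_Y)$, where
$N=\cO_Y(1,1)^2\oplus\cO_Y(0,d)$ is the normal bundle in $\bp^1\times P$. The first
map is onto, as just shown. The second is onto because
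$H^1(\Theta_{\bp^1\times P}|_Y)=0$, by the Euler sequence
\[
0\to\cO_Y^2\to\cO_Y(1,0)^2\oplus\cO_Y(0,1)^5\oplus\cO_Y(0,w)
\to\Theta_{\bp^1\times P}|_Y\to0. \qedhere
\]
\end{proof}

From now on, $\cM$ denotes the stack of deformations of the threefold of
Lemma~\ref{special}. Since $B$ is connected, there is a map $B\to\cM$. It is smooth
by (iii), so every non-empty open subset of $B$ maps onto a dense open subset of
the irreducible stack $\cM$.

\begin{lemma}\label{rigid}
Every member of $\cM$ has a unique basis $H,L$ of $H^2(\bz)$ as in
Proposition~{\rm\ref{basic}(i)}. It is preserved by isomorphisms and by parallel
transport.
\end{lemma}

\begin{proof}
It suffices to show that the form $a^2(2a+3b)$ has no nontrivial automorphism over
$\bz$. An automorphism preserves the double factor $a$ up to sign, and hence fixes
$2a+3b$. The sign change would be $(a,b)\mapsto(-a,\,b+\frac43a)$, which is not
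integral.
\end{proof}

\section{The flop of the general variety}

For general $(M,F)\in B$, the pair $(M^\top,F)$ also lies in $B$. Put $Y_1=Y(M,F)$
and $Y_2=Y(M^\top,F)$.

\begin{proposition}\label{hodge}
The polarized Hodge structures $H^3(Y_1)$ and $H^3(Y_2)$ are isomorphic.
\end{proposition}

\begin{proof}
Both threefolds project to $\{\det M=0\}\subset Z$, isomorphically away from the $n$
points where $M=0$. At these points the entries of $M$ are local coordinates on $Z$,
so $Y_1$ and $Y_2$ are the two small resolutions of an ordinary double point.
Blowing up the $n$ exceptional lines in either one gives the same threefold
$\widetilde Y$. As $H^1(\bp^1)=0$, the blow-up formula shows that both pullbacks
$H^3(Y_i)\to H^3(\widetilde Y)$ are isomorphisms of Hodge structures. They preserve
intersection forms, since the maps have degree one.
\end{proof}

\begin{proposition}\label{noniso}
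For general $(M,F)$, the threefolds $Y_1$ and $Y_2$ are not isomorphic.
\end{proposition}

\begin{proof}
After a linear change of coordinates, the entries $x_{ij}$ of $M$ are four of the
coordinates on $P$. Keep $M$ fixed and let $F$ vary. For $t\in\bp^1$, put
\[
\Pi=\{x_{11}=x_{21}=0\},\qquad
\Pi_t=\{t_1x_{11}+t_2x_{21}=t_1x_{12}+t_2x_{22}=0\}.
\]
These are copies of $\bp^3[1^3,w]$ in $P$; call their coordinate rings $A$ and $A_t$.
The fibre of $Y_1$ over $(1:0)$ is $Z\cap\Pi$, and the fibre of $Y_2$ over $t$ is
$Z\cap\Pi_t$.

An isomorphism $Y_1\cong Y_2$ preserves $L$ and $H$ by Lemma~\ref{rigid}. It therefore
identifies $Z\cap\Pi$ with some $Z\cap\Pi_t$, respecting $\cO(1)$. So it gives an
isomorphism of the section rings $A/(F|_\Pi)$ and $A_t/(F|_{\Pi_t})$. The generators
have degree less than $d$, so this lifts to a graded isomorphism $g:A\to A_t$. After
rescaling $g$, we have
\begin{equation}\label{condition}
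F|_{\Pi_t}=g(F|_\Pi).
\end{equation}

For fixed $(t,g)$, this is a linear condition on $F$. To bound its rank, note that
$x_{11}$ and $x_{21}$ restrict on $\Pi_t$ to multiples of one linear form $\ell\neq0$,
not both zero. As $F$ runs through the forms in the ideal $(x_{11},x_{21})$, the right
side of~\eqref{condition} is zero, while the left side runs through
$\ell\cdot(A_t)_{d-1}$. So the solutions have codimension at least $\dim(A_t)_{d-1}$
in $R_d$.

The map $g$ is determined by the images of the four generators of $A$. This gives the
following count.
\[
\begin{array}{c|c|c}
 & \dim (A_t)_{d-1} & \text{dimension of the space of pairs } (t,g)\\ \hline
w=1 & 20 & 1+4\cdot4=17\\
w=3 & 21+6=27 & 1+3\cdot3+11=21
\end{array}
\]
Hence the forms $F$ satisfying~\eqref{condition} for some $(t,g)$ make up a
constructible subset of $R_d$ of codimension at least three.
\end{proof}

\section{The ample cone}

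\begin{proposition}\label{cone}
On every member $Y'$ of $\cM$, the ample classes are the $aH+bL$ with $a,b>0$.
\end{proposition}

\begin{proof}
The image of $B$ is open and dense in $\cM$. A curve in a chart therefore gives a
smooth projective family $\cY$ over a smooth affine curve, with one fibre $Y'$ and all
other fibres of the form $Y(M,F)$. Ampleness is open in families, so by
Proposition~\ref{basic}(ii), ample classes on $Y'$ have $a,b>0$. Suppose that the
ample cone of $Y'$ is smaller than this quadrant. Then some real class
\[
D=H+\lambda L,\qquad\lambda>0,
\]
is nef but not ample on $Y'$. It is big, as $D^3=n(2+3\lambda)$. Also $D^2L=n$.

The class $D$ vanishes on an extremal ray of the cone of curves. Since the big cone is
open, some effective divisor $G$ is negative on this ray. The cone
theorem~\cite[3.7]{km}, applied to the klt pair $(Y',\epsilon G)$, says that such a ray
is spanned by a rational curve $C$. Thus $\lambda\in\bq$. By the base point free
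theorem~\cite[3.3]{km}, a multiple $mD$ defines a birational morphism.

Deformations of the normalization map $\bp^1\to C\subset\cY$ form a space of dimension
at least $-K_\cY\cdot C+\dim\cY=4$~\cite[II.1.2]{kollar}. This exceeds
$\dim\operatorname{Aut}(\bp^1)$, so $C$ moves. It cannot move into another fibre, since
$D$ is ample there. Hence $|mD|$ contracts infinitely many curves of $Y'$, and so it
contracts an irreducible surface $E$. From $D^2E=0$ we get
\[
E=a\bigl(D-(2+3\lambda)L\bigr),\qquad DE^2=-na^2(2+3\lambda)<0,
\]
where $a$, the coefficient of $H$ in $E$, is a nonzero integer.

Let $S\in|mD|$ be general. By Bertini, $S$ is smooth and $E\cap S$ is reduced. This
curve has self-intersection $mDE^2<0$ on $S$, so it has a component $C'$ with
$E\cdot C'<0$. As $D$ is nef and $D^2E=0$, we have $K_S\cdot C'=mD\cdot C'=0$. The
adjunction formula on $S$ now gives
\[
0>E\cdot C'\ge(C')^2\ge-2.
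\]
But $E\cdot C'=-a(2+3\lambda)\,L\cdot C'$ is an integer multiple of $2+3\lambda>2$.
This is a contradiction.
\end{proof}

\section{The conclusion}

\begin{theorem}[Szendr\H oi]\label{main}
Let $Y$ be the \cy\ resolution of a general $X_8\subset\bp^4[1^2,2^3]$ or
$X_{12}\subset\bp^4[1^2,2^2,6]$. On the space of all deformations of $Y$ modulo
isomorphism, the period map to $\cD/\Gamma$ is finite, and has degree at least two onto
its image. In particular, weak global Torelli fails for $Y$.
\end{theorem}

\begin{proof}
By Proposition~\ref{cone}, the class $H+L$ is ample on every member of $\cM$. Its
Hilbert polynomial is deformation invariant, so the period map is finite by
Proposition~\ref{finiteness}.

Every non-empty open subset of $B$ has dense open image in $\cM$, so the general member
of $\cM$ is $Y(M,F)$ for a general pair $(M,F)$. By Propositions~\ref{hodge}
and~\ref{noniso}, $Y(M^\top,F)$ is a different member of $\cM$ with the same period
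point.
\end{proof}

\begin{remark}
The point $(M_0,F)$ of Lemma~\ref{special} is fixed by transposition, and general pairs
lie arbitrarily close to it. So, as in~\cite{sz}, non-isomorphic threefolds with the
same Hodge structure occur in every neighbourhood of the origin in the Kuranishi space
of $Y$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{bcp} L.~Borisov, A.~C\u ald\u araru and A.~Perry, Intersections of two
Grassmannians in $\bp^9$, {\it J. reine angew. Math.} {\bf 760} (2020), 133--162.

\bibitem{bclr} C.~Brodie, A.~Constantin, A.~Lukas and F.~Ruehle, Flops for complete
intersection Calabi--Yau threefolds, arXiv:2112.12106.

\bibitem{cdls} P.~Candelas, A.~Dale, C.~L\"utken and R.~Schimmrigk, Complete
intersection Calabi--Yau manifolds, {\it Nucl. Phys.} {\bf B298} (1988), 493--525.

\bibitem{cdfkm} P.~Candelas, X.~de la Ossa, A.~Font, S.~Katz and D.~Morrison, Mirror
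symmetry for two parameter models I, {\it Nucl. Phys.} {\bf B416} (1994), 481--538.

\bibitem{gr2} P.~Griffiths, Periods of integrals on algebraic manifolds II,
{\it Amer. J. Math.} {\bf 90} (1968), 805--865.

\bibitem{gr3} P.~Griffiths, Periods of integrals on algebraic manifolds III,
{\it Publ. Math. IH\'ES} {\bf 38} (1970), 125--180.

\bibitem{kmp} S.~Katz, D.~Morrison and M.~R.~Plesser, Enhanced gauge symmetry in type II
string theory, {\it Nucl. Phys.} {\bf B477} (1996), 105--140.

\bibitem{kollar} J.~Koll\'ar, {\it Rational curves on algebraic varieties}, Springer,
1996.

\bibitem{km} J.~Koll\'ar and S.~Mori, {\it Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem{matsusaka} T.~Matsusaka, Polarized varieties with a given Hilbert polynomial,
{\it Amer. J. Math.} {\bf 94} (1972), 1027--1077.

\bibitem{or} J.~C.~Ottem and J.~V.~Rennemo, A counterexample to the birational Torelli
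problem for Calabi--Yau threefolds, {\it J. London Math. Soc.} {\bf 97} (2018), 427--440.

\bibitem{finite} B.~Szendr\H oi, Some finiteness results for Calabi--Yau threefolds,
{\it J. London Math. Soc.} {\bf 60} (1999), 689--699; arXiv:alg-geom/9708011.

\bibitem{sz} B.~Szendr\H oi, Calabi--Yau threefolds with a curve of singularities and
counterexamples to the Torelli problem, {\it Internat. J. Math.} {\bf 11} (2000),
449--459; arXiv:math/9901078.

\bibitem{sz2} B.~Szendr\H oi, Calabi--Yau threefolds with a curve of singularities and
counterexamples to the Torelli problem II, {\it Math. Proc. Cambridge Philos. Soc.}
{\bf 129} (2000), 193--204.

\bibitem{tian} G.~Tian, Smoothness of the universal deformation space of compact
Calabi--Yau manifolds and its Petersson--Weil metric, in {\it Mathematical aspects of
string theory}, World Scientific, 1987, 629--646.

\bibitem{todorov} A.~Todorov, The Weil--Petersson geometry of the moduli space of
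$SU(n\ge3)$ (Calabi--Yau) manifolds I, {\it Comm. Math. Phys.} {\bf 126} (1989),
325--346.

\bibitem{voisin} C.~Voisin, A generic Torelli theorem for the quintic threefold, in
{\it New trends in algebraic geometry}, Cambridge University Press, 1999, 425--463.

\bibitem{wilson} P.~M.~H.~Wilson, The K\"ahler cone on Calabi--Yau threefolds,
{\it Invent. Math.} {\bf 107} (1992), 561--583; erratum, {\bf 114} (1993), 231--233.

\end{thebibliography}

\end{document}
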